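# Morphisms between orientals are triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner described the set $\mathcal O(m,n)$ of morphisms between Street's orientals $\mathcal O_m$ and $\mathcal O_n$ as the integer solutions of a system of linear equations and inequalities. We show that the solutions are exactly the nontrivial triangulations of an $m$-simplex with $n+1$ explicit interior points. We give a corresponding classification for arbitrary framed polytopes, including cubes, and show that $\mathcal O(m,n)$ is generated from a constant morphism by flips. We then determine the order of $\log|\mathcal O(m,n)|$ when either argument is fixed. The same proof shows that, for fixed $q\ge4$, the cyclic polytope $C(N,q)$ has $2^{\Theta(N^{\lfloor q/2\rfloor})}$ triangulations.

## 1. Introduction

### Previous results

Let $[n]=\{0,\dots,n\}$. Let $K[n]$ be the chain complex of the $n$-simplex, whose basis consists of the nonempty subsets of $[n]$. In a complex with a basis, $[A:A']$ denotes the coefficient of $A'$ in $\partial A$.

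A *morphism* is an augmentation-preserving chain map $f(A)=\sum_B f(A,B)B$ with nonnegative integer entries. Thus the entries $f(A,B)\in\mathbb Z_{\ge0}$ satisfy

$$\sum_b f(a,b)=1\qquad\text{for every vertex }a,\tag{1}$$

$$\sum_{A'}[A:A']\,f(A',B)=\sum_{B'}[B':B]\,f(A,B')\qquad(\dim A=\dim B+1).\tag{2}$$

Steiner [S07] identifies the set $\mathcal O(m,n)$ of strict $\omega$-functors $\mathcal O_m\to\mathcal O_n$ between the orientals of [St] with the set of morphisms $K[m]\to K[n]$. His Theorem 4.2 is this system, written in terms of integer combinations of order-preserving maps. That is the theorem we improve.

Steiner also proved that all morphisms are generated from order-preserving maps by fillers and composition [S07, Theorem 5.14]. He later gave recursive canonical forms and a complete set of identities for fillers [S12]. Maehara [M] used Steiner's description to show that orientals are also free as weak $\omega$-categories.

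On the geometric side, Kapranov and Voevodsky [KV] related the *cells* of a single oriental to triangulations of cyclic polytopes; see also [R, Dy]. They proposed constructing $\omega$-categories from framed polytopes. Laplante-Anfossi, Medina-Mardones and Padrol [LMP] determined when this works and recovered orientals and cubes in this way.

Kapranov and Voevodsky also asked for the number $t(N,q)$ of triangulations of the $q$-dimensional cyclic polytope $C(N,q)$ with $N$ vertices; see [JK]. For fixed $q\geq 4$, the best bounds known to me are

$$\Omega(N^{\lfloor q/2\rfloor})\le\log t(N,q)\le
\begin{cases}O(N^{q/2}\log N)&q\text{ even},\\ O(N^{(q+1)/2})&q\text{ odd}.\end{cases}$$

The lower bound comes from Kalai's construction [K]. The upper bounds come from face counting and from Dey [De]; see [DRS]. For $q=2$ one gets the Catalan numbers. For $q=3$, the work of Froese and Renken [FR1, FR2] implies the upper bound $O(N\log N)$. I know of no earlier determination of the growth of $|\mathcal O(m,n)|$.

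### New results

A *triangulation* of a finite point set $V$ is a geometric simplicial complex with union $\operatorname{conv}V$ and with vertices in $V$. It need not use every point.

Let $\Delta^m$ be a simplex with vertices $e_0,\dots,e_m$. For $j\in[n]$, let $p_j$ be the interior point with barycentric coordinates proportional to

$$\Bigl(\frac{j+1}{j+2},\ \frac{j+2}{j+3},\ \dots,\ \frac{j+m+1}{j+m+2}\Bigr).$$

Let $V_{m,n}$ be the set of all the $e_i$ and $p_j$. For $A\subseteq[m]$ and $B\subseteq[n]$, put

$$\sigma(A,B)=\operatorname{conv}\bigl(\{e_i:i\notin A\}\cup\{p_j:j\in B\}\bigr).$$

**Theorem A.** *Let $m\ge1$ and $n\ge0$. For a triangulation $T$ of $V_{m,n}$, define*
$$f_T(A)=\sum_{|B|=|A|,\ \sigma(A,B)\in T}B.$$
*Then $T\mapsto f_T$ is a bijection from the triangulations other than the undivided simplex onto $\mathcal O(m,n)$.*

For example, a triangulation of $V_{1,n}$ is a choice of interior points of a segment, so $|\mathcal O(1,n)|=2^{n+1}-1$. The identity of $\mathcal O_2$ is a Schlegel diagram of the octahedron. Flipping its edge $p_0p_2$ gives Steiner's basic filler $(0,1,1)-(1,1,1)+(1,1,2)$.

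A polytope $P\subset\mathbb R^D$ is *framed* if every $k$-face projects injectively onto the first $k$ coordinates. These projections orient the faces. Let $C(P)$ be the resulting cellular chain complex, with boundaries oriented by placing the outward vector first. Let $\mathcal N(A)$ be the closed outer normal cone of a face $A$ of $P$.

**Theorem B.** *Let $P,Q\subset\mathbb R^D$ be framed polytopes, and let $\Lambda=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^D)$ with $\varepsilon>0$ sufficiently small. The morphisms $C(P)\to C(Q)$ are exactly the indicator matrices of those sets $\mathcal T$ of pairs of faces of equal dimension for which the map*
$$\bigcup_{(A,B)\in\mathcal T}\mathcal N(A)\times B\longrightarrow\mathbb R^D,\qquad(u,y)\mapsto u+\Lambda y$$
*is bijective.*

So morphisms are tilings of space by the sets $\mathcal N(A)+\Lambda B$. By Vandermonde's formula, a simplex on the moment curve is framed and has complex $K[n]$. Likewise, the parallelepiped spanned by the vectors $(1,i,\dots,i^{D-1})$, $1\le i\le n\le D$, is framed and has complex $K[1]^{\otimes n}$. These complexes have strongly loop-free unital bases, so their morphisms are the $\omega$-functors ([S04]; [S07, Theorem 2.6]). Theorem B therefore classifies all $\omega$-functors among orientals and Gray cubes.

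For $f,g\in\mathcal O(m,n)$, write $f\le g$ if $g-f=\partial h+h\partial$ for a map $h$ of degree one with nonnegative integer entries. Such an $h$ is an oplax transformation from $f$ to $g$. If $h$ can be taken to have a single nonzero entry, equal to $1$, call the step from $f$ to $g$ an *increasing flip*.

**Theorem C.** *The relation $\le$ is a partial order. Its least and greatest elements are the constant morphisms at $0$ and $n$. One has $f\le g$ if and only if increasing flips within $\mathcal O(m,n)$ lead from $f$ to $g$. Under Theorem A, increasing flips are bistellar flips.*

Finally, put $\lambda_3(n)=n\log n$, and $\lambda_q(n)=n^{\lfloor q/2\rfloor}$ for all other $q\ge2$. Logarithms have base $2$.

**Theorem D.**

1. *For fixed $m\ge2$, $\log|\mathcal O(m,n)|=\Theta(\lambda_m(n))$.*
2. *For fixed $n\ge2$, $\log|\mathcal O(m,n)|=\Theta(m^{n-1})$.*
3. *For fixed $q\ge2$, $\log t(N,q)=\Theta(\lambda_q(N))$.*

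In part 3, the new assertion is the upper bound for $q\ge4$. It removes a factor $\log N$ from the exponent in even dimensions and a factor $N$ in odd dimensions.

## 2. A covering lemma

We use a standard covering-degree argument, in a form that allows unbounded cells.

Let $X$ be a finite polyhedral complex, pure of dimension $D\ge1$. Let $\varphi$ be a linear map from its ambient space to $\mathbb R^D$ that is injective on each cell. Call the $(D-1)$-cells *walls*.

A *weight* $w$ assigns a nonnegative integer to each $D$-cell. It is *balanced* at a wall $\tau$ if the $D$-cells containing $\tau$ have the same total weight on the two sides of the hyperplane spanned by $\varphi(\tau)$. A point of $\mathbb R^D$ is *generic* if it lies on none of these hyperplanes. For generic $z$, let $\mu_w(z)$ be the total weight of the cells whose images contain $z$. Let $|w|$ be the union of the cells of positive weight.

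**Lemma 1.** *Let $\Omega$ be an open convex set whose closure contains $\varphi(X)$. The following are equivalent.*

*(a) The weight $w$ is balanced at every wall whose image meets $\Omega$, and $\mu_w(z)=1$ for some generic $z\in\Omega$.*

*(b) The weight $w$ takes values in $\{0,1\}$, and every point of $\Omega$ has exactly one preimage in $|w|$.*

*When they hold, $\mu_w=1$ at all generic points of $\Omega$.*

*Proof.* We first observe that if a weight is balanced at all walls whose images meet an open convex set, then its function $\mu$ is constant on that set. Indeed, join two generic points by a path that crosses the hyperplanes one at a time and avoids the images of cells of dimension at most $D-2$. The jump of $\mu$ at a crossing is the sum of the imbalances at the walls whose images contain the crossing point. So the jump is zero.

Assume (a). Then $\mu_w=1$ on $\Omega$. Hence $w\le1$, and the closed set $\varphi(|w|)$ contains $\Omega$.

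Let $x\in|w|$ lie over $z\in\Omega$, and let $w_x$ be the restriction of $w$ to the cells containing $x$. This weight is balanced at every wall containing $x$. Every other wall of a cell containing $x$ has an image that misses $z$, by injectivity on that cell. So $\mu_{w_x}$ is a positive constant on a small ball about $z$. If $x'\ne x$ in $|w|$ also lay over $z$, no cell would contain both. We would then have $\mu_w\ge\mu_{w_x}+\mu_{w_{x'}}\ge2$ near $z$. This proves (b).

Assume (b). Clearly $\mu_w=1$ on $\Omega$. Let $x$ be a relative interior point of a wall $\tau$, with $\varphi(x)\in\Omega$. If $x\notin|w|$, all weights at $\tau$ vanish. Otherwise, the cells of positive weight that do not contain $\tau$ have images missing $\varphi(x)$. Evaluating $\mu_w$ near $\varphi(x)$ shows that each side of $\tau$ has weight $1$. ∎

The following consequence is due to De Loera, Hoşten, Santos and Sturmfels [DHSS].

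**Lemma 2.** *Let $V\subset\mathbb R^q$ have at least $q+1$ points, any $q+1$ of which are affinely independent. A weight on the $q$-simplices spanned by $V$ is the indicator of a triangulation if and only if it has total weight $1$ at each facet of $\operatorname{conv}V$ and is balanced at every other $(q-1)$-simplex.*

*Proof.* Apply Lemma 1 to the $q$-skeleton of the standard simplex in $\mathbb R^V$, with $\Omega$ the interior of $\operatorname{conv}V$. Boundary points have unique preimages, by general position. Near the barycentre of a facet, $\mu_w$ is the total weight at that facet. ∎

Call a sequence of points in $\mathbb R^q$ *alternating* if all its increasing $(q+1)$-tuples are affine bases of the same orientation. The vertices of a cyclic polytope are an example. For alternating points, the side of a wall $B$ on which a simplex $B'\supset B$ lies is given by $[B':B]$. Lemma 2 therefore has two consequences:

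* All alternating sequences of a given length in $\mathbb R^q$ have the same triangulations.
* If the $q$-chain $x_0$ is a triangulation, then the triangulations are exactly the integer chains $x$ satisfying
$$x\ge0,\qquad\partial x=\partial x_0.\tag{3}$$

## 3. The classification theorems

**Lemma 3.** *Every $k\times k$ minor $(k\ge1)$ of the matrix $W_{ij}=(i+j+1)/(i+j+2)$, $i,j\geq0$, is nonzero and has sign $(-1)^{k-1}$.*

*Proof.* The submatrix has the form $\mathbf 1\mathbf 1^{T}-H$, where $H_{ij}=1/(x_i+y_j)$ for increasing sequences $x_i,y_j\ge1$. By Cauchy's determinant formula, $\det H>0$. Expand in partial fractions:
$$1-\frac{\prod_i(t-x_i)}{\prod_j(t+y_j)}=\sum_j\frac{c_j}{t+y_j}.$$
Putting $t=x_i$ gives $Hc=\mathbf 1$. Letting $t\to\infty$ gives $\sum c_j=\sum(x_i+y_i)>1$. The lemma follows from
$$\det(\mathbf 1\mathbf 1^T-H)=(-1)^k\det H\cdot\Bigl(1-\sum c_j\Bigr).\qquad∎$$

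**Proof of Theorem A.** By Lemma 3, $V_{m,n}$ is in general position. Its $m$-simplices are the $\sigma(A,B)$ with $|A|=|B|$, and $\sigma(\emptyset,\emptyset)=\Delta^m$. So a nonnegative integer matrix $f(A,B)$ is the same thing as a weight vanishing on $\Delta^m$. We show that the conditions of Lemma 2 are (1) and (2).

The $(m-1)$-simplices are the $\sigma(A,B)$ with $|A|=k+1$ and $|B|=k$. For $k=0$ they are the facets of $\Delta^m$, and the facet condition is (1).

Let $k\ge1$. In barycentric coordinates, the hyperplane of $\sigma(A,B)$ is the zero set of
$$\ell(z)=\det\,(z_A\mid W_{A,B}).$$
The $m$-simplices containing this wall are $\sigma(A\setminus a,B)$, with extra vertex $e_a$, and $\sigma(A,B\cup b)$, with extra vertex $p_b$. By Lemma 3,
$$\operatorname{sgn}\ell(e_a)=(-1)^{k-1}[A:A\setminus a],\qquad
\operatorname{sgn}\ell(p_b)=(-1)^{k}[B\cup b:B].$$
So balance at this wall is exactly equation (2). ∎

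**Proof of Theorem B.** Let $\alpha$ and $\beta$ be orienting $k$-vectors of $k$-faces of $P$ and $Q$. In Plücker coordinates,
$$\langle\alpha,\Lambda\beta\rangle=\sum_{|I|=k}\varepsilon^{\sum_{i\in I}i}\,\alpha_I\beta_I.$$
The term $I=\{1,\dots,k\}$ is positive and dominates for small $\varepsilon$. Replacing $Q$ by $\Lambda Q$ does not change $C(Q)$. We may therefore drop $\Lambda$ and assume that
$$\langle\alpha,\beta\rangle>0\quad\text{for all pairs of faces of equal dimension}.\tag{4}$$

Let $X$ be the complex with cells $\mathcal N(A)\times B$ for $\dim A\ge\dim B$, and let $\varphi(u,y)=u+y$. This complex is pure of dimension $D$. Its $D$-cells have $\dim A=\dim B$, and its walls have $\dim A=\dim B+1$. For a $D$-cell, (4) shows that no nonzero vector parallel to $B$ is orthogonal to $A$. So $\varphi$ is injective on cells.

Consider a wall $(A,B)$ with orienting multivectors $\alpha,\beta$. The linear form $\ell(z)=\langle\alpha,z\wedge\beta\rangle$ vanishes on vectors orthogonal to $A$ and on vectors parallel to $B$. It is therefore constant on the image of the wall. Two kinds of $D$-cell contain the wall.

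* *Cells $(A,B')$, where $B$ is a facet of $B'$.* Let $v$ point from $B$ into $B'$. Then $v\wedge\beta$ is a positive multiple of $-[B':B]\beta'$. By (4), $\ell(v)$ has sign $-[B':B]$.
* *Cells $(A',B)$, where $A'$ is a facet of $A$.* Let $\nu$ be the outward normal to $A'$ within $A$. Then $\alpha$ is a positive multiple of $[A:A']\,\nu\wedge\alpha'$. A vector $u$ in the relative interior of $\mathcal N(A')$ projects to a positive multiple of $\nu$ in the direction space of $A$. Since $\langle\nu\wedge\alpha',\nu\wedge\beta\rangle=|\nu|^2\langle\alpha',\beta\rangle>0$, the sign of $\ell(u)$ is $[A:A']$.

So balance is again equation (2).

Given a vertex $a$ of $P$, choose a generic $z$ such that $z-Q$ lies in the interior of $\mathcal N(a)$. Then $\mu_f(z)=\sum_bf(a,b)$, the left side of (1). Lemma 1 with $\Omega=\mathbb R^D$ now gives the theorem. ∎

## 4. Flips: proof of Theorem C

Write $(A,B)$ for the map sending $A$ to $B$ and all other basis elements to zero. Put $\delta h=\partial h+h\partial$. For $|B|=|A|+1$ with $A$ nonempty,
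$$\delta(A,B)=\sum_{B'}[B:B']\,(A,B')+\sum_{A'}[A':A]\,(A',B).\tag{5}$$

We adapt the loop-freeness method of Street and Steiner. The proof of [S07, Theorem 3.1] gives a total order $\prec$ on the basis of each $K[n]$ such that $B'\prec B$ when $[B:B']=-1$, and $B\prec B'$ when $[B:B']=1$. Say that $(A,B)$ *precedes* $(A',B')$ if $B\prec B'$, or if $B=B'$ and $A'\prec A$. Then the negative terms of (5) precede $(A,B)$, and the positive terms follow it.

Suppose $g-f=\delta h$ with $h\ge0$ and $h\ne0$. Let $c$ be the first pair occurring in $h$, and let $\tau$ be a negative term of $\delta c$. If $\tau$ occurred positively in $\delta c'$ for a term $c'$ of $h$, then $c'$ would precede $\tau$, and hence $c$. This is impossible, so $\tau$ has a negative coefficient in $\delta h$. Since $g\ge0$, the pair $\tau$ occurs in $f$. Therefore $f+\delta c$ is a morphism. Induction on the sum of the entries of $h$ gives a sequence of increasing flips from $f$ to $g$.

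Every $\delta c$ has a negative term, so the same argument shows that $\delta h\ne0$ for every nonzero $h\ge0$. Hence $\le$ is antisymmetric. It is clearly reflexive, transitive, and preserved by composition on either side.

In the next formulas, a simplex with a repeated vertex is zero. The homotopy $B\mapsto[0,B]$ shows that the constant map at $0$ is below the identity of $K[n]$. It is therefore below every $f$.

Next, let $\theta,\theta'$ be order-preserving maps that agree except that $\theta(0)<\theta'(0)$. Define $h[0,C]=[\theta(0),\theta'(0),\theta(C)]$, and let $h$ vanish on simplices not containing $0$. Expanding the boundary gives $\delta h=\theta'-\theta$. Thus
$$\text{raising the value at }0\text{ increases an order-preserving map.}\tag{6}$$
Apply (6) to the map $[n-k]\to[n]$, $j\mapsto j+k$, and precompose with $j\mapsto\max(j-k,0)$. This shows that the maps $j\mapsto\max(j,k)$ increase with $k$, from the identity to the constant map at $n$. So the constant map at $n$ is above every $f$.

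Finally, the $m+2$ terms of (5) correspond to all the $m$-simplices on the $m+2$ points $\{e_i:i\notin A\}\cup\{p_j:j\in B\}$. An increasing flip removes the negative terms and inserts the positive ones. A generic point in the convex hull of these points lies in exactly two of the simplices, so it lies in one of each sign. The step therefore exchanges the two triangulations of this hull, which is a bistellar flip. ∎

## 5. Counting unions of boxes

In this section, intervals are sets of integers. A *consecutive box* in $[0,N)^{d+1}$ is a set
$$[c_0,c_1)\times[c_1,c_2)\times\dots\times[c_d,c_{d+1}),\qquad0\le c_0<\dots<c_{d+1}\le N.$$
The *cost* of a family of sets is the logarithm of the number of distinct unions of its subfamilies. Let $F_d(N)$ be the cost of the family of consecutive boxes.

**Lemma 4.** *We have $F_1(N)=O(N\log N)$. For fixed $d\ge2$, we have $F_d(N)=O(N^d)$.*

Suppose the members of a family are cut into pieces and the pieces are sorted into classes. Then the cost of the family is at most the sum of the costs of the classes. We use two planar classes, together with their mirror images.

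**(i)** *For $s\le N$, the rectangles in an $N\times s$ grid that contain a fixed corner of the grid have cost at most $s\log(2eN/s)$.*

Their unions are Young diagrams, and there are $\binom{N+s}{s}$ of those.

**(ii)** *For fixed $M\le N$, the rectangles $[u,v)\times[v,M)$ with $0\le u<v<M$ have cost at most $2N$.*

The section of a union at first coordinate $x<M$ is $[g(x),M)$. Here $g(x)$ is the least $v$ among the chosen rectangles with $u\le x<v$, or $M$ if there is none. If $x<x'<g(x)$, then $g(x')\le g(x)$. So the intervals $[x,g(x))$ are pairwise nested or disjoint, and they are encoded by a word of $2M$ brackets.

**Proof of Lemma 4 for $d\ge2$.** We may assume that $N$ is a power of $2$. Put $M=N/2$. The boxes with $c_{d+1}\le M$ or $c_0\ge M$ cost at most $2F_d(N/2)$. We show that the remaining boxes cost $O(N^d)$. This suffices, because the recurrence $F_d(N)\le2F_d(N/2)+O(N^d)$ gives $F_d(N)=O(N^d)$ when $d\ge2$.

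For a remaining box, choose $j$ with $c_j\le M\le c_{j+1}$. Cut its $j$th factor into $[c_j,M)$ and $[M,c_{j+1})$, discarding empty pieces. By symmetry, we need only treat pieces of the first kind.

*Case $j\ge1$.* Slice the piece by fixing all coordinates except $j-1$ and $j$. For each $j$ this gives $N^{d-1}$ classes of type (ii). Their total cost is $O(N^d)$.

*Case $j=0$.* Fix coordinates $3,\dots,d$, which can be done in $N^{d-2}$ ways. It remains to show that the sets
$$[c_0,M)\times[c_1,c_2)\times[c_2,c_3)$$
have cost $O(N^2)$.

Let $I$ be the smallest dyadic interval containing $[c_1,c_3)$. Let $s$ be its length and $M'$ its midpoint, so that $c_1<M'<c_3$. Choose $k\in\{1,2\}$ with $c_k\le M'\le c_{k+1}$. Cut factor $k$ at $M'$, and fix coordinate $3-k$, which lies in $I$. The resulting rectangles have the form
$$[c_0,M)\times[c_k,M')\quad\text{or}\quad[c_0,M)\times[M',c_{k+1}).$$
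For each $I$ they fall into at most $4s$ classes of type (i). There are $N/s$ dyadic intervals of length $s$. The total cost is therefore at most
$$\sum_{s=2,4,\dots,N}\frac Ns\cdot4s\cdot s\log\frac{2eN}{s}=O(N^2).\qquad∎$$

**Proof of Lemma 4 for $d=1$.** This case also follows from the enumeration of terrain-like graphs in [FR2]. We give a direct proof.

Let $G$ be the set of pairs $x<y$ outside a given union of boxes. Then
$$(x',y'),(x,y)\in G,\quad x'<x\le y'<y\quad\Longrightarrow\quad(x',y)\in G.\tag{7}$$
Indeed, a box containing $(x',y)$ contains $(x',y')$ if $c_1\le y'$, and contains $(x,y)$ otherwise. We show that at most $(N!)^2$ graphs on $[0,N)$ satisfy (7).

Let $r(x)$ be the largest among $x$ and its neighbours, and put $R_x=[x,r(x)]$. By (7), these intervals are pairwise nested or disjoint. Give $G$ the weight $\prod_x|R_x|^{-1}$, as in the hook-length formula for forests. This weight is at least $1/N!$.

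Extend a graph on $[0,y)$ by a new vertex $y$ with neighbour set $S$. By (7), $S$ is *closed*: if $x\in S$ and $x\in R_{x'}$, then $x'\in S$. The extension multiplies the weight by
$$\prod_{x\in S}\frac{|R_x|}{y-x+1}.$$
For an interval $[u,v]$ that is a union of sets $R_x$, let $Z(u,v)$ be the sum of these products over the subsets closed within $[u,v]$. We claim that
$$Z(u,v)\le\frac{y-u+1}{y-v}.$$
For the empty interval, $u=v+1$, both sides equal $1$. Otherwise put $r=r(u)$. By induction on the length,
$$Z(u,v)=\Bigl(1+\frac{r-u+1}{y-u+1}Z(u+1,r)\Bigr)Z(r+1,v)
\le\Bigl(1+\frac{r-u+1}{y-r}\Bigr)\frac{y-r}{y-v}=\frac{y-u+1}{y-v}.$$

In particular, $Z(0,y-1)\le y+1$. So the total weight of all graphs on $[0,N)$ satisfying (7) is at most $N!$. There are therefore at most $(N!)^2$ of them. ∎

## 6. Proof of Theorem D, parts 1 and 3

### Upper bounds

**Proposition 5.** *Fix $q\ge2$. Let $p_0,\dots,p_n\in\mathbb R^q$ be alternating, with $n\ge q$, and let $R\subset\mathbb R^q$. The number of geometric simplicial complexes with vertices among the $p_j$ and with union $R$ is $2^{O(\lambda_q(n))}$, uniformly in $R$.*

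*Proof.* Put $d=\lfloor q/2\rfloor$. A minimal affine dependence involves $q+2$ points and has alternating signs. Say that its positive and negative supports *cross*. Crossing sets interlace. Both have at least $d+1$ elements, and at least one has exactly $d+1$. Two crossing sets cannot be faces of the same complex.

If two distinct simplices have a common relative interior point, then a face of one crosses a face of the other. To see this, subtract the two convex representations of the point and pass to a minimal dependence with compatible signs.

We first show that a complex $X$ with union $R$ is determined by its $d$-faces, an observation going back to Dey [De]. Suppose $X'$ has the same union and the same $d$-faces, and that $F\in X\setminus X'$. A relative interior point of $F$ is relatively interior to some face of $X'$. So a face of $X$ crosses a face of $X'$. One of the two is a $d$-face and therefore belongs to both complexes, which is a contradiction.

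Next, a $d$-simplex $a$ is a face of $X$ if and only if it lies in $R$ and crosses no face of $X$. The conditions are clearly necessary. Conversely, if $a\subseteq R$ is not a face, then some face of $a$ crosses a face of $X$. By cardinality, that face is $a$ itself.

Consequently $X$ is determined by the set $U$ of increasing tuples $(a_0,\dots,a_d)$ that cross some face of $X$. The set $U$ is a union of sets
$$\{a:\ b_0<a_0<b_1<\dots<a_d<b_{d+1}\}.$$
For odd $q$, the tuple $b$ ranges over the $(d+1)$-faces of $X$. For even $q$, it ranges over the $d$-faces with $-1$ prepended or $n+1$ appended. The translation $a_j\mapsto a_j-j$ turns each nonempty set of this form into a consecutive box, with $c_j=b_j+1-j$.

For $q\ge3$, Lemma 4 finishes the proof. For $q=2$, every box is of type (ii) or its mirror image, so the cost is $O(n)$. ∎

Taking $R$ to be a cyclic polytope gives the upper bound in part 3.

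For part 1, let $n\ge m\geq2$. The points $p_j$ of Theorem A are alternating, by Lemma 3. The values $f(A)$ for $A\ne[m]$ can be chosen in at most $|\mathcal O(m-1,n)|^{m+1}$ ways. They determine all the $m$-simplices of the triangulation that have some $e_i$ as a vertex. Hence they determine the remaining region $R$, which is triangulated by the terms of $f([m])$. Proposition 5 gives
$$\log|\mathcal O(m,n)|\le(m+1)\log|\mathcal O(m-1,n)|+O(\lambda_m(n)).$$
The upper bound follows by induction on $m$, starting from $|\mathcal O(1,n)|=2^{n+1}-1$.

### Lower bounds

Every triangulation of $\{p_0,\dots,p_n\}$ extends to $V_{m,n}$: add the points $e_i$ one at a time, coning over the visible facets. By Theorem A, for $n\ge m\ge1$,
$$\text{every triangulation of }C(n+1,m)\text{ equals }f([m])\text{ for some }f\in\mathcal O(m,n).\tag{8}$$
So $|\mathcal O(m,n)|\ge t(n+1,m)$, and it remains to bound $t$ from below.

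Write chains in the exterior algebra on $v_0,\dots,v_n$, with $\partial v_i=1$. Put $\pi_i=v_iv_{i+1}$ and $L_k=(\sum_i\pi_i)^k/k!$. Thus $L_k$ is the sum of all unions of $k$ disjoint adjacent pairs, and $\partial L_k=(v_n-v_0)L_{k-1}$. By Gale's evenness criterion [DRS, §6.1], $v_0L_d$ triangulates $C(n+1,2d)$ and $L_{d+1}$ triangulates $C(n+1,2d+1)$.

*General $q$.* This is Kalai's construction [K], included for completeness. Order the terms of $L_{d+1}$ componentwise. For a down-set $I$, identified with the sum of its members, put
$$x_I=v_0L_d+\partial I.$$

We check that $x_I\ge0$. Let $F=\sigma\setminus y$ be a negative face of some $\sigma\in I$. Then $F$ has exactly one maximal run of consecutive integers of odd length, and that run has the form $[u,y-1]$. So $F$ determines $\sigma$. If $u=0$, then $F$ occurs in $v_0L_d$. Otherwise $F$ is a positive face of $F\cup\{u-1\}$, which lies below $\sigma$ and hence in $I$. In both cases the negative term is cancelled.

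By (3), $x_I$ triangulates $C(n+1,2d)$. Different down-sets give different chains, because the triangulated polytope $L_{d+1}$ supports no nonzero top-dimensional cycle.

The nonnegative chain $I+x_Iv_{n+1}$ has boundary $\partial(v_0L_d)v_{n+1}-v_0L_d$, which does not depend on $I$. When $I$ is the whole poset, this chain is $L_{d+1}$ formed on $[n+1]$. So by (3) all these chains triangulate $C(n+2,2d+1)$.

The poset has $\Omega(n^{d+1})$ elements, and the sum of the coordinates takes $O(n)$ values. Hence it has an antichain of size $\Omega(n^d)$, and therefore $2^{\Omega(n^d)}$ down-sets. This proves the lower bound for $q\ne3$.

*The case $q=3$.* For each $i\geq0$ with $2i+2<n$, choose $t_i$ with $2i+2<t_i\le n$. Put $\eta_i=v_{2i}v_{2i+1}v_{2i+2}$ and $\rho_i=\pi_{2i+2}+\dots+\pi_{t_i-1}$. Then
$$L_2-\sum_i\partial(\eta_i\rho_i)
=L_2-\sum_i(\pi_{2i}+\pi_{2i+1})\rho_i+\sum_iv_{2i}v_{2i+2}\rho_i+\sum_i\eta_iv_{t_i}.$$
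The nonzero terms subtracted on the right are distinct terms of $L_2$. So this chain is nonnegative, and by (3) it is a triangulation. Its only term beginning with $2i,2i+1,2i+2$ is $\eta_iv_{t_i}$, so it determines each $t_i$. This gives $\prod_i(n-2i-2)=2^{\Omega(n\log n)}$ triangulations. ∎

## 7. Proof of Theorem D, part 2

Fix $n\ge2$ and let $m\ge n$.

**Upper bound.** For $A\subseteq[m]$ with $|A|=n$, let $f_A\in\mathcal O(n-1,n)$ be the restriction of $f$ to the face $A$. These restrictions determine $f$, because $\partial$ is injective on $K[n]_n$ and $K[n]$ vanishes in higher degrees. They take values in a set of constant size $\kappa=|\mathcal O(n-1,n)|$.

By (6), $f_A$ is a monotone function of $\min A$ when the other elements of $A$ are fixed. Reversing the orders of both vertex sets is an involution on morphisms, since it multiplies the two sides of (2) by the same sign. So $f_A$ is also a monotone function of $\max A$, for the partial order transported by this involution.

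Fix the $n-2$ middle elements of $A$. Arrange the $f_A$ in an array with rows indexed by $\min A$ and columns by $\max A$. Let $c(r,g)$ be the number of entries equal to $g$ in row $r$, taken to be zero if the row is absent. Each row is monotone, so these numbers determine the array. In each column, a given value occupies an interval of rows. Hence, for every $g$,
$$\sum_{r=0}^m|c(r,g)-c(r-1,g)|\le2(m+1).$$
The number of such sequences is at most $2^{m+1}\binom{3m+3}{m+1}\le16^{m+1}$. There are at most $(m+1)^{n-2}$ arrays, so
$$\log|\mathcal O(m,n)|\le4\kappa(m+1)^{n-1}.$$

**Lower bound.** Write $\partial[n]=\partial^+-\partial^-$ for the boundary of the top simplex, split into positive and negative parts. The chain $\partial^-$ is one of the two triangulations of $n+1$ alternating points in $\mathbb R^{n-1}$. By (8), there is $g\in\mathcal O(n-1,n)$ with $g([n-1])=\partial^-$.

Choose an order-preserving surjection $\theta:[m]\to[n-1]$ whose fibres $I_0,\dots,I_{n-1}$ each have at least $\lfloor(m+1)/n\rfloor$ elements. Let
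$$c:I_0\times\dots\times I_{n-1}\to\{0,1\}$$
be nondecreasing in the even-numbered coordinates and nonincreasing in the odd-numbered ones. Extend $c$ by zero to the other simplices of $K[m]$. Put
$$h(A)=c(A)\,[n],\qquad f=g\theta+\partial h+h\partial.$$

This is an augmentation-preserving chain map. It can differ from $g\theta$ only on two kinds of simplex.

* If $A$ has one vertex in each fibre, then $f(A)$ is $\partial^-$ or $\partial^+$, according as $c(A)$ is $0$ or $1$.
* If $A$ has two vertices $a<a'$ in $I_j$ and one in each other fibre, then
$$f(A)=(-1)^j\bigl(c(A\setminus a)-c(A\setminus a')\bigr)\,[n]\ge0.$$

So $f$ is a morphism, and it determines $c$. The admissible functions $c$ are the indicators of the up-sets in a product of $n$ chains, each of length $\Omega(m)$. This product has a rank level of size $\Omega(m^{n-1})$, and hence $2^{\Omega(m^{n-1})}$ up-sets. ∎
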